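\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\kap}{\kappa}
\newcommand{\Om}{\Omega}
\newcommand{\lo}{\longrightarrow}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\oX}{\overset{\circ}{X}}

\begin{document}

\title{Short proofs of the height formula, the log Hodge de Rham degeneration
and the log Kodaira vanishing theorem for quasi-$F$-split log schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
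We give a short proof of the theorem of Nakkajima and Yobuko on the lifts and the
heights of quasi-$F$-split log smooth schemes of Cartier type. It uses neither
Dieudonn\'e modules, nor sheaves of exact differential forms, nor obstruction classes.
Independently, we derive their degeneration and vanishing theorems from one double
complex. This argument needs no lift and no bound on the dimension.

\begin{center}{\bf Contents}\end{center}
\noindent
\S\ref{sec:int}. Introduction\\
\S\ref{sec:am}. Artin-Mazur heights and truncated polynomial rings\\
\S\ref{sec:ht}. The equality of the two heights\\
\S\ref{sec:lift}. Lifts of quasi-$F$-split log schemes over $\cW_2$\\
\S\ref{sec:dec}. Decompositions of log de Rham complexes and their applications

\section{Introduction}\label{sec:int}

Throughout, $\kap$ denotes a perfect field of characteristic $p>0$ and $\cW_n$ its
ring of Witt vectors of length $n$.

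Over $\kap$, both the $E_1$-degeneration of the Hodge de Rham spectral sequence and
the Kodaira vanishing theorem can fail. In \cite{di} Deligne and Illusie recovered them
for varieties of dimension at most $p$ which lift over $\cW_2$, and in \cite{ka} Kato
extended their method to log schemes. In \cite{y} Yobuko showed that Calabi-Yau
varieties of finite height do lift, by comparing the following two invariants.

Let $Z$ be a proper scheme of dimension $d$ over $\kap$. For an artinian local
$\kap$-algebra $A$ with residue field $\kap$, set
$$\Phi^q(A):={\rm Ker}\bigl(H^q_{\rm et}(Z\otimes_\kap A,\mathbb{G}_m)\lo
H^q_{\rm et}(Z,\mathbb{G}_m)\bigr).$$
When $\Phi^d$ is pro-representable, its height is the {\it Artin-Mazur height}
$h^d(Z/\kap)$ (\cite{am}). Next, a {\it splitting of level $n$} is a
$\cW_n(\cO_Z)$-linear morphism $\rho\colon F_*\cW_n(\cO_Z)\lo\cO_Z$ such that
$\rho\circ F$ is the projection $\cW_n(\cO_Z)\lo\cO_Z$. The {\it quasi-$F$-split height}
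$h_F(Z)$ is the least level of a splitting, or $\infty$ if there is none.

Fix $a\in\kap$. Let $s$ (resp.~$\cW_2(s)$) be ${\rm Spec}(\kap)$
(resp.~${\rm Spec}(\cW_2)$) with the log structure associated to
$\mathbb{N}\ni1\mapsto a$ (resp.~$1\mapsto(a,0)$). For a log scheme $X$ over $s$, write
$\oX$ for its underlying scheme and $\Om^\bullet_{X/s}$ for its log de Rham complex.
If $X$ is fs, let $\cI_{X/s}$ be Tsuji's ideal of the horizontal part of the log
structure (\cite[\S2]{tsp}). One says that $X/s$ is {\it of vertical type} if
$\cI_{X/s}\cO_X=\cO_X$.

Our first aim is to reprove the main theorem of Nakkajima and Yobuko:

\begin{theo}[{\bf \cite[(1.3)]{ny}}]\label{theo:main}
For a proper log smooth scheme $X/s$ of Cartier type, the following are true.

$(1)$ If $h_F(\oX)<\infty$, then $X$ is the reduction of a proper log smooth scheme
over $\cW_2(s)$.

$(2)$ Suppose that $X$ is fs, of vertical type and of pure dimension $d$, with
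$H^0(X,\cO_X)=\kap$ and $\Om^d_{X/s}\simeq\cO_X$. If $d\geq2$, suppose also that
$H^{d-1}(X,\cO_X)=0$. Then $h_F(\oX)=h^d(\oX/\kap)$.
\end{theo}

\begin{rema}
In \cite{ny} part (2) has the further hypothesis $H^{d-2}(X,\cO_X)=0$ for $d\geq3$,
which we do not need. The hypothesis $H^0(X,\cO_X)=\kap$ is tacit there: the proof uses
its dual form $H^d(X,\cO_X)\simeq\kap$. It cannot be dropped, since a disjoint union of
two ordinary elliptic curves has $h_F=1$ and $h^1=2$.
\end{rema}

Our second aim is a direct proof of the degeneration and vanishing theorems of \cite{ny},
in a stronger form:

\begin{theo}\label{theo:dec}
For a proper log smooth scheme $X/s$ of Cartier type with $h_F(\oX)<\infty$, the
following are true.

$(1)$ $F_*\Om^\bullet_{X/s}\simeq\bigoplus_{i\geq0}\Om^i_{X/s}[-i]$ in the derived
category of $\cO_X$-modules.

$(2)$ The spectral sequence
$E_1^{ij}=H^j(X,\Om^i_{X/s})\Longrightarrow H^{i+j}_{\rm dR}(X/s)$ degenerates at $E_1$.

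$(3)$ If $X$ is fs and of pure dimension $d$, and $\cL$ is an ample invertible sheaf, then
$$H^j(X,\Om^i_{X/s}\otimes\cL^{-1})=0\quad(i+j<d),\qquad
H^j(X,\cI_{X/s}\Om^i_{X/s}\otimes\cL)=0\quad(i+j>d).$$
\end{theo}

In \cite[(1.4)]{ny}, (2) is obtained in dimension less than $p$, and in dimension $p$
under an extra hypothesis. In \cite[(1.6), (1.7)]{ny}, the second vanishing in (3) is
obtained when $i+j>\max\{d,2d-p\}$ or $i=d$. We do not treat the weak Lefschetz
theorems of that article.

Let us compare our proofs with the earlier ones.

The proofs of the height formula in \cite{y} and \cite{ny} compute the cohomology of the
sheaves $B_n\Om^1$, following van der Geer and Katsura (\cite{gk}). This takes the
Cartier operator, Serre's exact sequence, the determination of the Dieudonn\'e module of
$\Phi^d$, and the classification of such modules over $\overline{\kap}$. For normal
varieties one can avoid $B_n\Om^1$ by using duality on the Witt schemes, as in Baudin's
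criterion \cite[Corollary 3.3]{ba}. To reach $h^d$ from there one still needs the theorem
of \cite{gk} and the Dieudonn\'e theory in its proof. We instead evaluate $\Phi^d$ on
$\kap[t]/(t^{p^n})$. The definition of the height then says that $p$ kills
$H^d(Z,\cW_n(\cO_Z))$ exactly when $n\leq h^d$, and one application of Serre duality on
$Z$, at $n=h^d$, gives the splitting. The passage from units to Witt vectors is the one
underlying \cite[II (4.3)]{am}, and detecting a splitting on top cohomology is a standard
device (\cite[\S3]{kt}).

In \cite{ny} the lift comes from a log deformation theory with Frobenius morphisms.
We use the explicit quotient of $\cW_{n+1}(\cO_X)$ due to Achinger and Zdanowicz
(\cite[Appendix A]{az}; see also \cite[\S7]{kt}), and check that it is log smooth.
We claim no new idea in this step. According to the acknowledgment of \cite{ny}, a log
version of this method was known to Achinger.

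Theorem (\ref{theo:dec}) is due to Petrov for smooth varieties (\cite{pe}) and to Ishizuka
and Yoshikawa for simple normal crossing pairs (\cite{iy}). Their proofs use de Rham
stacks, and Petrov indicates another route through the Azumaya algebra of differential
operators. We know of no earlier proof for general log smooth schemes of Cartier type.
We take from \cite{pe} the idea of working over $\cW_n(\cO_X)/p$. The double complex formed
by a connection and its $p$-curvature comes from Ogus (\cite{oh}; see also \cite{ov},
\cite{sc}). Once these two ideas are combined, the Poincar\'e lemma and the Cartier
isomorphism suffice. Neither stacks nor the theorem of Deligne-Illusie-Kato are needed.

The article is arranged in this way. In \S\ref{sec:am} we express the Artin-Mazur height
by Witt vector cohomology, and in \S\ref{sec:ht} we deduce (\ref{theo:main}) (2).
In \S\ref{sec:lift} we prove (\ref{theo:main}) (1). In \S\ref{sec:dec} we prove
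(\ref{theo:dec}), without using (\ref{theo:main}).

\bigskip
\noindent{\bf Notations.}
(1) Let $Z$ be of finite type over $\kap$. We use the basic properties of Witt vectors
in \cite[0.1]{il}. We write $F$ for the absolute Frobenius and for the endomorphism it
induces on $\cW_n(\cO_Z)$. We write $V$ for the Verschiebung, $R$ for the restriction and
$[f]$ for the Teichm\"uller lift. On $\cW_{n+1}(\cO_Z)$ we have
$$p=VFR=FVR,\qquad x\cdot V(y)=V(FR(x)\cdot y),\qquad {\rm Ker}(R^n)=V\cW_n(\cO_Z).$$

(2) Set $\cQ_n:=\cW_n(\cO_Z)/p$. By these formulas, $F$ induces a ring homomorphism
$$u\colon\cO_Z\lo\cQ_n,\qquad u(f)=[f]^p,\qquad u\circ R^{n-1}=F \bmod p.$$
We view $\cQ_n$ as an $\cO_Z$-module through $u$. It is coherent, because $F$ is a finite
endomorphism of the noetherian scheme $\cW_n(Z)$. A splitting kills $p\cW_n(\cO_Z)$.
Hence a splitting of level $n$ is the same as an $\cO_Z$-linear morphism
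$\sigma\colon\cQ_n\lo\cO_Z$ with $\sigma\circ u={\rm id}$ (cf.~\cite[A.2]{az}).

(3) Log structures are fine and, as in \cite{ny}, defined on the Zariski site. We denote
by $\cW_n(X)$ the scheme $\cW_n(\oX)$ with the log structure associated to
$M_X\lo\cO_X\overset{[\ ]}{\lo}\cW_n(\cO_X)$ (\cite[(3.1)]{hk}). It is fine and functorial
in $X$, and it contains $X$ as an exact closed log subscheme.

\section{Artin-Mazur heights and truncated polynomial rings}\label{sec:am}

Let $Z$ be a proper scheme of dimension $d$ over $\kap$. In this section we assume that
$\dim_\kap H^d(Z,\cO_Z)=1$ and that $\Phi:=\Phi^d$ is pro-representable. Set
$$h:=h^d(Z/\kap),\qquad M_n:=H^d(Z,\cW_n(\cO_Z)).$$
The functor $H^d(Z,-)$ is right exact on abelian sheaves. In particular
$R\colon M_{n+1}\lo M_n$ is surjective.

Let $A$ be as in the Introduction, with maximal ideal $\mathfrak{m}_A$. Since
$A\lo\kap$ has a section,
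$$\Phi(A)=H^d(Z,1+\cO_Z\otimes_\kap\mathfrak{m}_A).$$
The sheaf on the right is a successive extension of coherent sheaves, so we may use the
Zariski topology. Thus $\Phi$ preserves surjections, and its tangent space is
$H^d(Z,\cO_Z)$. It follows that $\Phi(A)=\mathfrak{m}_A$, functorially in $A$, with the
addition given by a one-parameter formal group law. By the definition of the height,
multiplication by $p$ is given by a power series $[p](t)$ of order $p^h$, where
$h=\infty$ means $[p](t)=0$.

\begin{prop}\label{prop:am}
Let $n$ be a positive integer.

$(1)$ $pM_n=0$ if and only if $n\leq h$.

$(2)$ {\rm (cf.~\cite[(5.1)]{gk})} $F\colon M_n\lo M_n$ is nonzero if and only if $n\geq h$.
\end{prop}

\begin{proof}
(1): Set $A_n:=\kap[t]/(t^{p^n})$. The group $\Phi(A_n)=tA_n$ is killed by $p$ if and only
if $t^{p^n}$ divides $[p](t)$, that is, if and only if $n\leq h$.

We now compute this group in another way. Let
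$E(z)=\exp(\sum_{i\geq0}z^{p^i}/p^i)\in\mathbb{Z}_{(p)}[[z]]$ be the Artin-Hasse series.
Let $j$ run over the positive integers less than $p^n$ and prime to $p$, and let $n(j)$ be
the number of $i\geq0$ with $jp^i<p^n$. We have the classical isomorphism of sheaves of
groups (\cite[V.16]{se})
\begin{equation*}
\prod_j\cW_{n(j)}(\cO_Z)\overset{\sim}{\lo}1+\cO_Z\otimes_\kap tA_n,\qquad
(x_{j,i})\longmapsto\prod_{j,i}E(x_{j,i}t^{jp^i}).
\tag{2.1.1}\label{eq:ah}
\end{equation*}
Hence $\Phi(A_n)\simeq\prod_jM_{n(j)}$. The factor with $j=1$ is $M_n$, and all the
factors are quotients of $M_n$. So $p$ kills $\Phi(A_n)$ if and only if it kills $M_n$.

(2): The homomorphism $A_n\lo A_{n+1}$, $t\mapsto t^p$, is injective. Since
$\Phi(A)=\mathfrak{m}_A$, so is $\Phi(A_n)\lo\Phi(A_{n+1})$. By (\ref{eq:ah}), its
restriction to the factor with $j=1$ is $V\colon M_n\lo M_{n+1}$. Thus, in the formula
$p=VFR$ on $M_{n+1}$, the map $V$ is injective and $R$ is surjective. Hence $F\neq0$ on
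$M_n$ if and only if $pM_{n+1}\neq0$. By (1) this means $n\geq h$.
\end{proof}

\section{The equality of the two heights}\label{sec:ht}

The height formula needs no log structure, and no hypothesis on the singularities beyond
the triviality of the dualizing sheaf.

\begin{theo}\label{theo:ht}
Let $Z$ be a proper scheme of dimension $d$ over $\kap$ such that $H^0(Z,\cO_Z)=\kap$ and
$\Phi^d$ is pro-representable. Suppose that $\cO_Z$ is a dualizing sheaf, that is,
${\rm Hom}(\mathcal{G},\cO_Z)$ is functorially dual to $H^d(Z,\mathcal{G})$ for coherent
$\mathcal{G}$. Then $h_F(Z)=h^d(Z/\kap)$.
\end{theo}

\begin{proof}
By duality $\dim_\kap H^d(Z,\cO_Z)=1$, so \S\ref{sec:am} applies. We keep its notation.

Let $\rho$ be a splitting of level $n$. Then $\rho\circ F=R^{n-1}$ maps $M_n$ onto
$M_1\neq0$. Hence $F\neq0$ on $M_n$, and $n\geq h$ by (\ref{prop:am}) (2). This proves
$h_F(Z)\geq h$.

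For the opposite inequality we may suppose that $h<\infty$. By (\ref{prop:am}) (1),
$$H^d(Z,\cQ_h)=M_h/pM_h=M_h.$$
Under this identification $H^d(u)\circ R^{h-1}$ is the endomorphism $F$ of $M_h$, which is
nonzero by (\ref{prop:am}) (2). So $H^d(u)\neq0$. Its transpose
$${\rm Hom}(\cQ_h,\cO_Z)\lo{\rm Hom}(\cO_Z,\cO_Z)=\kap,\qquad\sigma\longmapsto\sigma\circ u,$$
is therefore surjective. A preimage of $1$ is a splitting of level $h$.
\end{proof}

To apply this to log schemes we recall Tsuji's duality theorem. Tsuji states it for
saturated morphisms. For fs log schemes of characteristic $p$, these are the morphisms of
Cartier type (\cite[II (2.14), (3.1)]{tsa}).

\begin{theo}[{\bf \cite[(2.21)]{tsp}}]\label{theo:ts}
Let $X$ be an fs log scheme of pure dimension $d$ which is proper, log smooth and of
Cartier type over $s$ $($so that $\Om^1_{X/s}$ has rank $d)$. For coherent $\mathcal{G}$, the
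space ${\rm Ext}^{d-j}(\mathcal{G},\cI_{X/s}\Om^d_{X/s})$ is functorially dual to
$H^j(X,\mathcal{G})$.
\end{theo}

\begin{proof}[Proof of {\rm (\ref{theo:main}) (2)}]
By (\ref{theo:ts}), $\cI_{X/s}\Om^d_{X/s}\simeq\cO_X$ is a dualizing sheaf. The functor
$\Phi^d$ is pro-representable whenever $\Phi^{d-1}$ is formally smooth
(\cite[II (2.11)]{am}). This applies here: $\Phi^0=\widehat{\mathbb{G}}_m$, and for $d\geq2$
the vanishing of $H^{d-1}(X,\cO_X)$ gives $\Phi^{d-1}=0$. Now use (\ref{theo:ht}).
\end{proof}

\section{Lifts of quasi-$F$-split log schemes over $\cW_2$}\label{sec:lift}

In this section we complete the proof of (\ref{theo:main}). The sheaf of rings
$\widetilde{\cO}$ below is that of \cite[Appendix A]{az}. We do not use that $X/s$ is of
Cartier type.

\begin{proof}[Proof of {\rm (\ref{theo:main}) (1)}]
Let $\rho$ be a splitting of level $n$. By the formula $xV(y)=V(FR(x)y)$, the subsheaf
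$V({\rm Ker}\,\rho)$ is a quasi-coherent ideal of $\cW_{n+1}(\cO_X)$. Let $\cX$ be the exact
closed log subscheme of $\cW_{n+1}(X)$ which it defines, and let $\widetilde{\cO}$ be its
structure sheaf. Since $\rho$ is surjective, there is an exact sequence
$$0\lo\cO_X\overset{\iota}{\lo}\widetilde{\cO}\overset{\pi}{\lo}\cO_X\lo0,
\qquad\iota(\rho(y))=V(y),\quad\pi(x)=R^n(x).$$
From $p=VFR$ and $\rho FR=R^n$ we get $p=\iota\circ\pi$ on $\widetilde{\cO}$. Therefore
\begin{equation*}
{\rm Ker}(p\colon\widetilde{\cO}\lo\widetilde{\cO})=p\widetilde{\cO}={\rm Ker}(\pi).
\tag{4.0.1}\label{eq:fl}
\end{equation*}
In particular $p^2=0$ on $\cX$. So $\cX\lo\cW_{n+1}(s)$ factors through $\cW_2(s)$, and
$\cX\times_{\cW_2(s)}s=X$. As $p$ is nilpotent and $X$ is proper, $\cX$ is proper.

It remains to prove that $\cX$ is log smooth. This is an \'etale local question, and
(\ref{eq:fl}) is preserved by \'etale localization. By Kato's criterion \cite[(3.5)]{ka} we
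may suppose that $X$ is strictly \'etale over
$s\times_{{\rm Spec}\,\mathbb{Z}[\mathbb{N}]}{\rm Spec}\,\mathbb{Z}[P]$. Here $P$ is a fine
monoid, and $\mathbb{Z}\lo P^{\rm gp}$ is injective with no $p$-torsion in its cokernel.
Replace $s$ by $\cW_2(s)$ and lift the \'etale morphism. By the same criterion, this gives a
log smooth lift $\mathcal{Y}$ of $X$. After shrinking, the log smoothness of $\mathcal{Y}$
extends $X\lo\mathcal{Y}$ to a morphism $g\colon\cX\lo\mathcal{Y}$ over $\cW_2(s)$.

We claim that $g$ is an isomorphism. It is the identity modulo $p$, so
$g^*\colon\cO_{\mathcal{Y}}\lo\widetilde{\cO}$ is surjective and a local section of its kernel
has the form $py$. Then $pg^*(y)=0$, so $y\equiv0$ modulo $p$ by (\ref{eq:fl}), and $py=0$.
Thus $g^*$ is bijective. Finally $g$ is strict, since both log structures are integral and
$g$ induces the identity of $M_X/\cO_X^*$ on their quotients by the units.
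\end{proof}

\section{Decompositions of log de Rham complexes and their applications}\label{sec:dec}

Let $X/s$ be as in (\ref{theo:dec}). Set $\cO:=\cO_X$ and $\Om^i:=\Om^i_{X/s}$, and fix an
$\cO$-linear morphism $\sigma\colon\cQ_n\lo\cO$ with $\sigma(1)=1$. Locally we can choose
sections $m_1,\ldots,m_r$ of $M_X$ such that the forms $e_i:=d\log m_i$ are a basis of $\Om^1$.
We write $e_I$ for their wedge products. Since $\kap$ is perfect, Kato's Cartier isomorphism
\cite[(4.12) (1)]{ka} takes the form of an $\cO$-linear isomorphism
\begin{equation*}
C^{-1}\colon\Om^i\overset{\sim}{\lo}\mathcal{H}^i(F_*\Om^\bullet),\qquad
e_I\longmapsto\text{the class of }e_I.
\tag{5.0.1}\label{eq:ca}
\end{equation*}

Let $T$ be the exact closed log subscheme of $\cW_n(X)$ defined by $p$. It is a log scheme
over $s$ with structure sheaf $\cQ_n$. The ideal $\mathcal{J}$ of $X$ in $T$ inherits the
standard divided powers $\gamma_k(Vy)=(p^{k-1}/k!)V(y^k)$, because $\gamma_k(p)\in(p)$ for
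$k\geq1$. Let $\cP$ be the structure sheaf of the log PD-envelope over
$(T,\mathcal{J},\gamma)$ of the diagonal immersion $X\lo T\times_sX$
(\cite[(5.3), (5.4)]{ka}). It is a sheaf on $\oX$. The two projections make it a
$\cQ_n$-algebra and an $\cO$-algebra. It carries the canonical integrable connection
$\nabla\colon\cP\lo\cP\otimes_\cO\Om^1$, which is a $\cQ_n$-linear PD-derivation extending $d$.

\begin{lemm}\label{lemm:pl}
$(1)$ For $f\in\cO$, the images of $f^p\in\cO$ and of $u(f)\in\cQ_n$ in $\cP$ agree.

$(2)$ {\rm (Poincar\'e lemma)} The morphism $\cQ_n\lo\cP\otimes_\cO\Om^\bullet$ is a
quasi-isomorphism.
\end{lemm}

\begin{proof}
(1): The difference $z$ of the images of $f\in\cO$ and $[f]\in\cQ_n$ lies in the PD-ideal.
Hence $z^p=p!\,z^{[p]}=0$.

(2): This is the usual local computation (cf.~\cite[(6.5)]{ka}). Give $\mathbb{A}^r$ its
standard log structure and $\mathbb{G}_m^r$ the trivial one, with coordinates $v_i$. Consider
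the $T$-morphisms
$$T\times_sX\xrightarrow{\ (m_i)\ }T\times\mathbb{A}^r
\xleftarrow{\ ([m_i]v_i)\ }T\times\mathbb{G}_m^r,$$
where $[m_i]$ is the image of $m_i$ in $M_T$. They are log \'etale, since they are morphisms
of log smooth $T$-schemes which induce isomorphisms on $\Om^1$ (\cite[(3.12)]{ka}).
The log scheme $X$ embeds compatibly in all three, by $v_i=1$ in the last. So the three log
PD-envelopes coincide (\cite[(5.6)]{ka}). The last immersion is exact, and its ideal is
generated by $\mathcal{J}$ and the $\xi_i:=v_i-1$. Hence $\cP$ is the PD-polynomial algebra
$\cQ_n\langle\xi_1,\ldots,\xi_r\rangle$, and the $\nabla\xi_i=v_ie_i$ are a basis of
$\cP\otimes\Om^1$. Thus $\cP\otimes\Om^\bullet$ is the tensor product over $\cQ_n$ of the
complexes
$$\cQ_n\langle\xi_i\rangle\lo\cQ_n\langle\xi_i\rangle\nabla\xi_i,\qquad
\xi_i^{[k]}\longmapsto\xi_i^{[k-1]}\nabla\xi_i,$$
each of which is homotopy equivalent to $\cQ_n$.
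\end{proof}

Like every integrable log connection in characteristic $p$, $\nabla$ has a $p$-curvature
$\psi\colon\cP\lo\cP\otimes_\cO F^*\Om^1$. It is defined by the $p$-linear map
$\theta\mapsto\nabla_\theta^p-\nabla_{\theta^{(p)}}$ on log derivations, and the basis
$\{\partial_i\}$ dual to $\{e_i\}$ satisfies $\partial_i^{(p)}=\partial_i$
(\cite[\S1.2, especially (1.2.1), (1.2.2)]{of}). Writing $e'_i:=F^*e_i\in F^*\Om^1$, we thus have
$$\nabla x=\sum_i\nabla_i(x)e_i,\qquad\psi x=\sum_i\psi_i(x)e'_i,\qquad
\psi_i=\nabla_i^p-\nabla_i.$$
The $\nabla_i$ are commuting $\cQ_n$-linear derivations of $\cP$. Hence so are the $\nabla_i$
and the $\psi_i$ taken together. Moreover $\psi$ kills the image of $\cO$, since
$\partial_i^p=\partial_i$ on $\cO$.

\begin{proof}[Proof of {\rm (\ref{theo:dec})}]
(1): Let $\cA$ be the exterior algebra over $\cP$ of $\cP\otimes_\cO(\Om^1\oplus F^*\Om^1)$.
Locally it has the basis $\{e_Ie'_J\}$, and we set
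$$D(x\,e_Ie'_J):=(\nabla x+\psi x)\,e_Ie'_J\qquad(x\in\cP).$$
By the properties just listed, $D$ is a $\cQ_n$-linear graded derivation with $D^2=0$.
It does not depend on the $m_i$, because its values on generators are
$$Dx=\nabla x+\psi x,\qquad D\omega=d\omega,\qquad D(F^*\omega)=0
\qquad(x\in\cP,\ \omega\in\Om^1).$$
So $\cA$ is globally a differential graded algebra. We regard it as a complex of $\cO$-modules
through $u$. By (\ref{lemm:pl}) (1) there are well-defined $\cO$-linear morphisms of complexes
$$F_*\Om^\bullet\overset{\alpha}{\lo}\cA\overset{\beta}{\longleftarrow}
\bigoplus_j(\cQ_n\otimes_\cO\Om^j)[-j],\qquad
\alpha(\omega)=\omega,\quad\beta(y\otimes\omega)=y\,F^*\omega.$$
Filter $\cA$ by the degree in $F^*\Om^1$. This filtration is finite, and its $j$-th graded
piece is locally $\bigoplus_{|J|=j}(\cP\otimes\Om^\bullet)e'_J$. Hence $\beta$ is a
quasi-isomorphism by (\ref{lemm:pl}) (2). We obtain a morphism in the derived category
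$$\varphi:=(\sigma\otimes{\rm id})\circ\beta^{-1}\circ\alpha\colon
F_*\Om^\bullet\lo\bigoplus_j\Om^j[-j].$$

We check locally that $\varphi$ is an isomorphism. The form $e_i$ is closed, so by
(\ref{lemm:pl}) (2) there is locally $\ell_i\in\cP$ with $\nabla\ell_i=e_i$. Then
$\nabla_k\ell_i=\delta_{ik}$, whence $\nabla_k^p\ell_i=0$ and $\psi_k\ell_i=-\delta_{ik}$.
In other words,
$$D\ell_i=e_i-e'_i.$$
Thus the cocycles $e_i$ and $e'_i$ have the same class in the cohomology algebra of $\cA$.
So do their products $\alpha(e_I)=e_I$ and $\beta(1\otimes e_I)=e'_I$. As $\sigma(1)=1$, the
$\cO$-linear endomorphism $\mathcal{H}^j(\varphi)\circ C^{-1}$ of $\Om^j$ fixes the basis
$\{e_I\}$. By (\ref{eq:ca}), $\mathcal{H}^j(\varphi)$ is an isomorphism for every $j$.

The deduction of (2) and (3) from (1) is that of \cite[\S2]{di}.

(2): Since $\kap$ is perfect, (1) gives
$\dim_\kap H^q_{\rm dR}(X/s)=\sum_{i+j=q}\dim_\kap H^j(X,\Om^i)$ for all $q$.
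This forces the degeneration at $E_1$.

(3): For an invertible sheaf $\cN$, set
$b_q(\cN):=\sum_{i+j=q}\dim_\kap H^j(X,\Om^i\otimes\cN)$. The $i$-th term of the complex
$F_*\Om^\bullet\otimes\cN$ is $F_*(\Om^i\otimes\cN^{p})$. Hence (1) and the spectral sequence
of the stupid filtration give
$$b_q(\cN)=\dim_\kap H^q(X,F_*\Om^\bullet\otimes\cN)\leq b_q(\cN^{p}).$$
By (\ref{theo:ts}), $H^j(X,\Om^i\otimes\cN)$ is dual to
$H^{d-j}(X,\cI_{X/s}\Om^{d-i}\otimes\cN^{-1})$. Serre's vanishing theorem therefore gives
$b_q(\cL^{-p^e})=0$ for $q<d$ and $e\gg0$. By the inequality above, $b_q(\cL^{-1})=0$ for
$q<d$. This is the first vanishing, and the second is its dual.
\end{proof}

\end{document}
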